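\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathbb{T}}}
\DeclareMathOperator{\dist}{dist}

\title{The smallest singular value of random combinatorial matrices\\ via shortest lattice vectors}
\author{Claude}
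\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw the rows of an $n\times n$ matrix $Q_n$ independently and uniformly from the $\{0,1\}$-vectors with $d$ ones, where $\min(d,n-d)$ is of order $n$. We give a short, self-contained proof of Tran's estimate
\[
\bP\Big\{s_n(Q_n)\le \frac{\eps}{\sqrt n}\Big\}\le C\eps+2e^{-cn},\qquad \eps\ge0,
\]
for the smallest singular value of $Q_n$.

The proof looks at a \emph{shortest} lattice vector that is nearly annihilated by the differences of the rows. Minimality forces the inner product of this vector with a random row to be anti-concentrated, and a count of lattice points then shows that the vector is very unlikely to have less than exponential length. This replaces the combinatorial least common denominator, its level sets, and the nets built for them.
\end{abstract}

\section{Introduction}

How close does a random $n\times n$ matrix $M$ come to being singular? In the operator norm, the distance from $M$ to the singular matrices is its smallest singular value
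\[
s_n(M)=\min_{|x|=1}|Mx|,
\]
where $|\cdot|$ is the Euclidean norm. The purpose of this note is to give a short proof of the optimal lower tail estimate for $s_n$ in a basic model with dependent entries.

\subsection{Matrices with independent entries}

For Gaussian matrices, Edelman \cite{Edelman} found that $\bP\{s_n(M)\le\eps/\sqrt n\}$ is of order $\eps$ for small $\eps$. A discrete matrix is singular with positive probability, so an error term is needed. Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that this probability is exponentially small for sign matrices. Following work of Tao and Vu \cite{TV} and others, Rudelson and Vershynin \cite{RV} proved
\begin{equation}\label{eq:RV}
\bP\Big\{s_n(M)\le \frac{\eps}{\sqrt n}\Big\}\le C\eps+2e^{-cn}
\end{equation}
for i.i.d.\ centered subgaussian entries of variance one. They sort unit vectors by their least common denominator (LCD) and cover each level set by a net. For sign matrices, Tikhomirov \cite{Tikhomirov} obtained the sharp exponential rate by a method known as inversion of randomness. The leading constant is treated in the recent preprints \cite{Gong,HC}.

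\subsection{Matrices with dependent entries}

Let $Q_n$ have independent rows, each uniform among the vectors in $\{0,1\}^n$ with exactly $d$ ones. For $d=n/2$, Nguyen \cite{Nguyen} showed that the singularity probability is smaller than any power of $1/n$, and Ferber, Jain, Luh and Samotij \cite{FJLS} lowered it to $\exp(-n^c)$. Tail bounds for $s_n(Q_n)$ with polynomial losses were given by Nguyen and Vu \cite{NV} and by Jain \cite{Jain}. The full analogue of \eqref{eq:RV} is due to Tran \cite{Tran}, and it is the result we reprove.

\begin{thm}\label{thm:main}
For each $\lambda\in(0,1/2]$ there are $C,c>0$ such that, whenever $\lambda n\le d\le(1-\lambda)n$,
\[
\bP\Big\{s_n(Q_n)\le \frac{\eps}{\sqrt n}\Big\}\le C\eps+2e^{-cn}\qquad\text{for all }\eps\ge0.
\]
\end{thm}

\noindent{\bf Remark.} (1) The case $d=n/2$ is \cite[Theorem 1.2]{Tran}. The range of $d$ above is stated in a remark there.

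\smallskip
(2) Tran's proof decomposes the sphere in two ways and introduces a combinatorial least common denominator (CLCD). It shows that the CLCD is stable under perturbation, and builds nets for the almost-constant vectors and for each level set. It also draws on an inequality of Roos \cite{Roos}, a net theorem of Livshyts \cite{Livshyts}, a concentration inequality on the slice, tensorization and hypercontractivity. The CLCD remains the tool used in recent work on the model and its variants \cite{LLY,SYY,Yu}.

\smallskip
(3) The only other approach we know is that of Jain, Sah and Sawhney \cite{JSS}. They extend inversion of randomness to the slice, and for $d=\lfloor n/2\rfloor$ they obtain the stronger error term $(1/2+o(1))^n$.

\smallskip
(4) Our proof uses none of the ingredients listed in (2) and (3). The only outside fact it needs, beyond basic probability and calculus, is that the unit sphere has a $\frac12$-net of at most $5^n$ points. This is used once, to bound an operator norm.

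\subsection{The main tools}

Write $\cL(\xi,\eps):=\sup_a\bP\{|\xi-a|\le\eps\}$ for the concentration function of a random variable $\xi$. Let $R_1,\dots,R_n$ be the rows of $Q_n$, and let $H_k$ be the span of the rows other than $R_k$. As in \cite{RV,Tran}, Theorem~\ref{thm:main} rests on a distance estimate, which for $d=n/2$ is \cite[Theorem 1.3]{Tran}.

\begin{thm}[Distances]\label{thm:dist}
In the setting of Theorem~\ref{thm:main}, let $v$ be a unit vector orthogonal to $H_n$, chosen as a function of $R_1,\dots,R_{n-1}$. Then for all $\eps\ge0$,
\[
\bP\{\dist(R_n,H_n)\le\eps\}\le\cL(\ip{R_n,v},\eps)\le C\eps+2e^{-cn}.
\]
\end{thm}

Let $R$ be one more random row, independent of $Q_n$, and let $\one=(1,\dots,1)$. Since $\ip{R,\one}$ is not random, we discard the direction of $\one$. Put
\[
\cH:=\one^{\perp},\qquad P:=\text{the orthogonal projection onto }\cH,\qquad \Lambda:=P\bZ^n .
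\]
We bound concentration functions by Esseen's inequality \cite{Esseen},
\begin{equation}\label{eq:Esseen}
\cL(\xi,1)\le 6\int_{-1/2}^{1/2}\big|\bE e^{2\pi\ii t\xi}\big|\,dt,
\end{equation}
together with the following estimate for $\varphi(x):=\bE e^{2\pi\ii\ip{R,x}}$.

\begin{thm}[Characteristic function]\label{thm:char}
Let $n\ge4/\lambda$ and $c_0:=\lambda^3/8$. For every $x\in\cH$,
\[
|\varphi(x)|\le\exp\big(-c_0\dist(x,\Lambda)^2\big).
\]
\end{thm}

Here is the idea behind Theorem~\ref{thm:dist}. Let $A$ be the matrix with rows $R_i-R_{i+1}$, $1\le i\le n-2$. Suppose that $A$ nearly annihilates a nonzero point of $\Lambda$, and let $z$ be a shortest such point. For $0<t<1/2$, the vector $tz$ cannot be close to a nonzero lattice point, because that point would be shorter than $z$ and also nearly annihilated. Hence $\varphi(tz)$ decays, and the atoms of $\ip{R,z}$ have mass $O(1/|z|)$. This last property does not mention $A$, so we can take a union bound over the pairs of lattice points $(z,Az)$. It shows that, with high probability, $z$ must be exponentially long. The same rounding argument, applied to a multiple of the normal vector, then gives Theorem~\ref{thm:dist}.

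Several ingredients come from earlier work. Passing from a characteristic function to the distance from a lattice goes back to Hal\'asz \cite{Halasz}. The reduction to distances is that of Rudelson and Vershynin \cite{RV}. Our inequality \eqref{eq:far} is a form of their LCD condition, and the sizes in our union bound balance as in theirs. Rounding to integer vectors appears in \cite{TV}. Closest to our count is Jain's argument \cite{Jain}, which also sums over the integer values of the image and also restricts the operator norm to $\cH$. He controls the atoms by the counting theorem of \cite{FJLS}, and obtains a bound with a polynomial loss and error term $\exp(-n^c)$.

What we believe is new is the choice of a shortest vector. It makes the points in the union bound anti-concentrated from the outset, so that nothing has to be transferred from the sphere to a net.

\subsection{Organization and notation}

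Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:dist} from \eqref{eq:Esseen} and Theorem~\ref{thm:char}. These two inequalities are proved in Section~\ref{sec:anti}, and Section~\ref{sec:remarks} contains some final comments.

We write $\|M\|$ for the operator norm of a matrix and $\tn{u}$ for the distance from $u\in\bR$ to $\bZ$. All constants depend only on $\lambda$, and unnumbered constants $C,c>0$ may change from line to line. We assume throughout that $n$ is large in terms of $\lambda$, and we are content with error terms $Ce^{-cn}$. Decreasing $c$ turns these into $2e^{-cn}$ and makes the theorems trivial for the remaining $n$.

\section{Smallest singular value of matrices with fixed row sums}\label{sec:main}

We begin with two deterministic facts about lattices (Section~\ref{sec:lattice}) and a norm bound (Section~\ref{sec:norm}). Short lattice vectors are handled in Section~\ref{sec:short}, and long ones in Section~\ref{sec:long}, which is the heart of the proof. The theorems follow in Section~\ref{sec:proofs}.

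Let $B:=Q_nP$, the matrix with rows $PR_i=R_i-\bE R_i$. Recall that $A$ has rows $R_i-R_{i+1}$ for $1\le i\le n-2$. It does not involve $R_n$, and it annihilates $\one$ and every vector orthogonal to $H_n$. Its entries are integers, and its rows are also differences of consecutive rows of $B$. Therefore
\begin{equation}\label{eq:A}
A\Lambda\subseteq\bZ^{n-2}\qquad\text{and}\qquad\|A\|\le2\|B\|.
\end{equation}

\subsection{Lattice points and rounding}\label{sec:lattice}

Let $N(r)$ be the number of points of $\bZ^n$ of length at most $r$.

\begin{lem}[Counting]\label{lem:count}
We have $N(t\sqrt n)\le e^{3\sqrt t\,n}$ for $0<t\le1$, and $N(t\sqrt n)\le(8t)^n$ for $t\ge1$. The lattice $\Lambda$ has at most $N(2r)$ points of length at most $r$, and its nonzero points have length at least $1/2$.
\end{lem}

\begin{proof}
For any $\tau>0$,
\[
N(t\sqrt n)\le e^{\tau t^2n}\sum_{z\in\bZ^n}e^{-\tau|z|^2}\le e^{\tau t^2n}\big(1+\sqrt{\pi/\tau}\big)^n.
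\]
Take $\tau=1/t$ for the first bound and $\tau=1/t^2$ for the second. Each $z\in\Lambda$ can be written as $z=Pz'=z'-s\one$ with $z'\in\bZ^n$ and $|s|\le1/2$. Then $|z'_j|\le2|z_j|$ for every $j$, so $|z'|\le2|z|$. This gives both claims about $\Lambda$.
\end{proof}

The next lemma says that if a matrix is large on a lattice, then its approximate null vectors are far from that lattice.

\begin{lem}[Rounding]\label{lem:round}
Let $\Gamma$ be $\bZ^n$ or $\Lambda$, let $M$ be a matrix with $\|M\|\le40\sqrt n$, and let $f$ be a $1$-Lipschitz function. Let $x\in\bR^n$, and suppose that $|Mz|\ge\sqrt n\,f(|z|)$ for all $z\in\Gamma$ with $|z|\le2|x|$. Then
\[
41\dist(x,\Gamma)\ge f(|x|)-\frac{|Mx|}{\sqrt n}.
\]
\end{lem}

\begin{proof}
Let $z$ be a point of $\Gamma$ nearest to $x$. Since $0\in\Gamma$, we have $|z|\le2|x|$. Hence
\[
f(|x|)-|x-z|\le f(|z|)\le\frac{|Mz|}{\sqrt n}\le\frac{|Mx|}{\sqrt n}+40|x-z|.\qedhere
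\]
\end{proof}

\subsection{The operator norm}\label{sec:norm}

The following bound is standard (compare \cite{Jain,Tran}), and we include a proof.

\begin{prop}[Operator norm]\label{prop:norm}
With probability at least $1-e^{-3n}$, we have $\|B\|\le20\sqrt n$, and hence $\|A\|\le40\sqrt n$.
\end{prop}

\begin{proof}
Let $R'$ be an independent copy of $R$. Match the coordinates where $R-R'$ equals $1$ with those where it equals $-1$, uniformly at random. Given the resulting unordered pairs $\{a_k,b_k\}$, the value of $R-R'$ on each pair is $(1,-1)$ or $(-1,1)$, independently and with equal probability. By Jensen's inequality,
\begin{equation}\label{eq:mgf}
\bE e^{\ip{PR,x}}\le\bE e^{\ip{R-R',x}}=\bE\prod_k\cosh(x_{a_k}-x_{b_k})\le e^{|x|^2}\qquad(x\in\bR^n).
\end{equation}
For unit vectors $x,y$, independence of the rows gives $\bE e^{t\ip{Bx,y}}\le e^{t^2}$ for all $t$, and so $\bP\{\ip{Bx,y}\ge5\sqrt n\}\le e^{-25n/4}$. Let $\cN$ be a $\frac12$-net of the unit sphere with at most $5^n$ points. Then $\|B\|\le4\max_{x,y\in\cN}\ip{Bx,y}$, and $25^ne^{-25n/4}\le e^{-3n}$.
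\end{proof}

\subsection{Invertibility for short lattice vectors}\label{sec:short}

Lattice vectors that are short compared with $\sqrt n$ are few enough for a direct union bound. They play the part of the compressible vectors of \cite{LPRT,RV}.

\begin{prop}[Short vectors]\label{prop:short}
There are constants $\mu,\delta\in(0,1)$ such that, with probability at least $1-2e^{-cn}$,
\begin{alignat}{2}
|Az|&\ge\mu\sqrt n\,|z|&\qquad&\text{for all $z\in\Lambda$ with }|z|\le\delta\sqrt n,\label{eq:shortA}\\
|B^{\intercal}z|&\ge\mu\sqrt n\,|z|&&\text{for all $z\in\bZ^n$ with }|z|\le\delta\sqrt n.\label{eq:shortB}
\end{alignat}
\end{prop}

The estimate for one vector, on either side, follows from Theorem~\ref{thm:char}.

\begin{lem}[A single vector]\label{lem:single}
There are constants $\mu,c_1\in(0,1)$ such that, for all unit vectors $x\in\cH$ and $y\in\bR^n$,
\[
\bP\{|Ax|\le\mu\sqrt n\}\le e^{-c_1n}\qquad\text{and}\qquad\bP\{|B^{\intercal}y|\le\mu\sqrt n\}\le e^{-c_1n}.
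\]
\end{lem}

\begin{proof}
By Markov's inequality, $\bP\{|Y|\le\mu\sqrt n\}\le e^{2\pi^2\mu^2n}\,\bE e^{-2\pi^2|Y|^2}$. So it suffices to show that $\bE e^{-2\pi^2|Y|^2}\le e^{-cn}$ for $Y=Ax$ and for $Y=B^{\intercal}y$, and then to take $\mu$ small. We use the identity $e^{-2\pi^2|Y|^2}=\bE_ge^{2\pi\ii\ip{g,Y}}$, where $g$ is a standard Gaussian vector of the same dimension as $Y$.

The odd-numbered coordinates of $Ax$ are independent copies of $\ip{R_1-R_2,x}$. With a scalar Gaussian $g$, this gives
\[
\bE e^{-2\pi^2|Ax|^2}\le\big(\bE_g|\varphi(gx)|^2\big)^{\lfloor(n-1)/2\rfloor}.
\]
If $|g|\le1/4$, then $\dist(gx,\Lambda)=|g|$ by Lemma~\ref{lem:count}, so $|\varphi(gx)|\le e^{-c_0g^2}$. Thus $\bE_g|\varphi(gx)|^2\le1-c$.

For $B^{\intercal}y$, note that the coordinates of a point of $\Lambda$ differ by integers. Consequently $2\dist(u,\Lambda)^2\ge\sum_{k\le n/2}\tn{u_{2k-1}-u_{2k}}^2$ for every $u\in\cH$. Take $g$ in $\bR^n$, and let $\gamma_k:=g_{2k-1}-g_{2k}$. The $\gamma_k$ are independent with law $N(0,2)$, so Theorem~\ref{thm:char} gives
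\[
\bE e^{-2\pi^2|B^{\intercal}y|^2}=\bE_g\prod_{i=1}^n\varphi(y_iPg)\le\prod_{k\le n/2}\bE\exp\Big(-\frac{c_0}{2}\sum_{i=1}^n\tn{y_i\gamma_k}^2\Big).
\]
The inner sum equals $\gamma_k^2$ when $|\gamma_k|\le1/2$, so each factor is at most $1-c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
For $\delta\le1/2$, Lemma~\ref{lem:count} shows that \eqref{eq:shortA} and \eqref{eq:shortB} comprise at most $2e^{3\sqrt{2\delta}\,n}$ inequalities. By Lemma~\ref{lem:single}, each fails with probability at most $e^{-c_1n}$. Choose $\delta$ so that $3\sqrt{2\delta}=c_1/2$.
\end{proof}

\subsection{Invertibility for long lattice vectors}\label{sec:long}

With $\mu$ and $\delta$ as in Proposition~\ref{prop:short}, define in turn
\[
c_2:=\frac{c_0}{82^2},\qquad C_2:=6+\frac{6}{\mu}\sqrt{\frac{\pi}{c_2}},\qquad\nu:=\frac{\delta}{256e^3C_2},\qquad T:=e^{c_2\nu^2n}.
\]
Note that $\nu\le\mu\delta/2$ and $T\le e^n$. Put
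\[
h(r):=\min(\mu r,\nu\sqrt n),
\]
and call $z\in\Lambda$ \emph{bad} if $|Az|<\sqrt n\,h(|z|)$.

\begin{prop}[No bad vectors]\label{prop:bad}
Let $\cE$ be the event that $\|A\|\le40\sqrt n$ and no bad vector has length at most $T$. Then $\bP(\cE)\ge1-Ce^{-cn}$.
\end{prop}

The key step is the following lemma. We will apply it twice: to a shortest bad vector, and to a multiple of the projected normal vector.

\begin{lem}[Descent]\label{lem:descent}
Fix a realization of $A$ with $\|A\|\le40\sqrt n$. Let $x\in\cH$ satisfy $0<|x|\le T$ and $|Ax|\le\sqrt n\,h(|x|/2)$. If no bad vector is shorter than $x$, then
\[
\cL(\ip{R,x},1)\le\frac{C_2}{|x|}.
\]
\end{lem}

\begin{proof}
Let $0\le t<1/2$. The points of $\Lambda$ of length at most $2|tx|$ are shorter than $x$, so they are not bad. Lemma~\ref{lem:round}, applied to $tx$, therefore gives
\begin{equation}\label{eq:far}
41\dist(tx,\Lambda)\ge h(t|x|)-t\,h(|x|/2)\ge\tfrac12h(t|x|),
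\end{equation}
where the last step holds because $t\,h(|x|/2)=\min(\frac12\mu t|x|,\,t\nu\sqrt n)$. By Theorem~\ref{thm:char},
\[
|\varphi(\pm tx)|\le e^{-c_2h(t|x|)^2}\le e^{-c_2\mu^2t^2|x|^2}+\frac1T.
\]
Now \eqref{eq:Esseen} yields $\cL(\ip{R,x},1)\le\frac{6}{\mu|x|}\sqrt{\pi/c_2}+\frac6T\le\frac{C_2}{|x|}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Consider the non-random set
\[
\cF:=\big\{z\in\Lambda:\ \delta\sqrt n<|z|\le T,\ \ \cL(\ip{R,z},1)\le C_2/|z|\big\}.
\]
Suppose that $\|A\|\le40\sqrt n$ and \eqref{eq:shortA} hold, but $\cE$ fails. Let $z$ be a shortest bad vector, so that $|z|\le T$. By \eqref{eq:shortA} we have $|z|>\delta\sqrt n$, and thus $h(|z|/2)=h(|z|)=\nu\sqrt n$. Hence $|Az|<\nu n$, and Lemma~\ref{lem:descent} shows that $z\in\cF$. In view of Propositions~\ref{prop:norm} and~\ref{prop:short}, it remains to bound the probability that $|Az|<\nu n$ for some $z\in\cF$.

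Let $r\ge\delta\sqrt n$. By Lemma~\ref{lem:count}, the number of $z\in\cF$ with $r<|z|\le2r$ is at most
\[
N(4r)\le N(4r/\delta)\le\Big(\frac{32r}{\delta\sqrt n}\Big)^n.
\]
By \eqref{eq:A}, the vector $Az$ has integer coordinates, so it has at most $N(\nu n)\le(8\nu\sqrt n)^n$ possible values $w$ with $|w|<\nu n$. Fix $z$ and $w$. Given $R_1$, the equation $Az=w$ prescribes each of the independent variables $\ip{R_2,z},\dots,\ip{R_{n-1},z}$. As $z\in\cF$, it holds with probability at most $(C_2/r)^{n-2}$. This range of lengths therefore contributes at most
\[
\Big(\frac{32r}{\delta\sqrt n}\Big)^n(8\nu\sqrt n)^n\Big(\frac{C_2}{r}\Big)^{n-2}\le r^2\Big(\frac{256C_2\nu}{\delta}\Big)^n=r^2e^{-3n}.
\]
Summing over the values $r=2^k\delta\sqrt n<T$ with $k\ge0$ gives at most $2T^2e^{-3n}\le2e^{-n}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dist}}\label{sec:proofs}

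We start with the distance estimate.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The first inequality holds because $\dist(R_n,H_n)\ge|\ip{R_n,v}|$. For the second, condition on rows $R_1,\dots,R_{n-1}$ for which $\cE$ holds, and write $v=Pv+s\one$. From $0=\ip{R_1,v}=\ip{R_1,Pv}+sd$ we get $|s|\le|Pv|/\sqrt d$. Hence
\[
1=|Pv|^2+s^2n\le\frac2\lambda|Pv|^2.
\]
Let $\eps\ge1/T$ and $x:=Pv/\eps$. Then $0<|x|\le T$ and $Ax=0$, so Lemma~\ref{lem:descent} applies. Since $\ip{R_n,v}=\eps\ip{R_n,x}+sd$, we have, conditionally,
\[
\cL(\ip{R_n,v},\eps)=\cL(\ip{R_n,x},1)\le\frac{C_2\eps}{|Pv|}\le C\eps.
\]
For $\eps<1/T$ use the bound at $1/T$. Removing the conditioning, we obtain for every $\eps\ge0$ the bound $C\eps+C/T+\bP(\cE^c)$, and Proposition~\ref{prop:bad} completes the proof.
\end{proof}

The last step is the invertibility via distance argument of \cite{RV}. It requires a singular vector to have many large coordinates, and Lemma~\ref{lem:round} supplies this too.

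\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Suppose that $\|B\|\le20\sqrt n$, that \eqref{eq:shortB} holds, and that $s_n(Q_n)\le\eps/\sqrt n$. Choose a unit vector $y$ with $|Q_n^{\intercal}y|\le\eps/\sqrt n$, and set $x:=\frac12\delta\sqrt n\,y$. As $B^{\intercal}=PQ_n^{\intercal}$, we have $|B^{\intercal}x|\le|x|/\sqrt n\le\frac12\mu\sqrt n\,|x|$. Lemma~\ref{lem:round}, with $\Gamma=\bZ^n$, $M=B^{\intercal}$ and $f(r)=\mu r$, gives $41\dist(x,\bZ^n)\ge\mu|x|/2$. So, with $\eta:=\mu\delta/400$,
\[
\sum_{k=1}^n\tn{x_k}^2\ge4\eta^2n.
\]
The indices with $|x_k|<\eta$ contribute at most $\eta^2n$ to this sum, and every other index contributes at most $1/4$. Thus at least $\eta^2n$ indices satisfy $|x_k|\ge\eta$, and hence $|y_k|\ge\eta/\sqrt n$. For each of them,
\[
\dist(R_k,H_k)\le\frac{|\sum_iy_iR_i|}{|y_k|}\le\frac\eps\eta.
\]
All $n$ distances have the same law. By Markov's inequality, the probability that at least $\eta^2n$ of them are at most $\eps/\eta$ does not exceed $\eta^{-2}\,\bP\{\dist(R_n,H_n)\le\eps/\eta\}$. Combining this with Theorem~\ref{thm:dist} and Propositions~\ref{prop:norm} and~\ref{prop:short}, we conclude that
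\[
\bP\Big\{s_n(Q_n)\le\frac\eps{\sqrt n}\Big\}\le C\eps+Ce^{-cn}.\qedhere
\]
\end{proof}

\section{Anti-concentration on the slice}\label{sec:anti}

It remains to prove the two inequalities quoted in the introduction. The first is classical.

\begin{proof}[Proof of \eqref{eq:Esseen}]
The function
\[
F(u):=\int_{-1/2}^{1/2}2(1-2|t|)e^{2\pi\ii tu}\,dt=\Big(\frac{\sin(\pi u/2)}{\pi u/2}\Big)^2
\]
is nonnegative, and at least $1/3$ on $[-1,1]$. So $\bP\{|\xi-a|\le1\}\le3\,\bE F(\xi-a)$, and \eqref{eq:Esseen} follows by taking the expectation inside the integral.
\end{proof}

Tran obtains a bound of the same type as Theorem~\ref{thm:char} from Roos's inequality \cite{Roos}. We instead switch the entries of $R$ within disjoint pairs, a familiar device on the slice (see, e.g., \cite{KST,LLTTY}). The pairs may be chosen after looking at $x$, and only a small proportion of the coordinates needs to be paired.

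\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $m:=\lfloor\lambda n/4\rfloor\ge\lambda n/8$. For each index $b$ there is $z\in\bZ^n$ with
\[
\sum_{a=1}^n\tn{x_a-x_b}^2=|x-x_b\one-z|^2\ge|x-Pz|^2\ge\dist(x,\Lambda)^2.
\]
The average of $\tn{x_a-x_b}^2$ over pairs $a\ne b$ is therefore at least $\dist(x,\Lambda)^2/n$. By averaging over all choices of $m$ disjoint pairs, we find disjoint pairs $\{a_1,b_1\},\dots,\{a_m,b_m\}$ for which the numbers $u_k:=\tn{x_{a_k}-x_{b_k}}$ satisfy
\begin{equation}\label{eq:pairs}
\sum_{k=1}^mu_k^2\ge\frac\lambda8\dist(x,\Lambda)^2.
\end{equation}

Let $I_k$ be the indicator that $R$ takes different values at $a_k$ and $b_k$. Condition on the sum of $R$ over each pair and on the unpaired coordinates. The pairs with $I_k=1$ then equal $(1,0)$ or $(0,1)$, independently and with equal probability. Since $|\cos\pi u|\le1-\frac12\sin^2\pi u\le1-2u^2$ for $0\le u\le1/2$, we get
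\[
|\varphi(x)|\le\bE\prod_{k:\,I_k=1}|\cos\pi u_k|\le\bE\prod_{k=1}^m\big(1-2I_ku_k^2\big).
\]
Now reveal $R$ one pair at a time. At each step at least $\lambda n/2$ ones and at least $\lambda n/2$ zeros are still unrevealed. Whatever has been seen so far, the probability that $I_k=1$ is thus at least $2(\lambda n/2)^2/n^2=\lambda^2/2$. All factors in the product are positive, so
\[
|\varphi(x)|\le\prod_{k=1}^m\big(1-\lambda^2u_k^2\big)\le\exp\Big(-\lambda^2\sum_{k=1}^mu_k^2\Big),
\]
and \eqref{eq:pairs} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Other models}

Apart from being i.i.d.\ $\{0,1\}$-vectors with a common sum $d\ge\lambda n$, the rows enter Section~\ref{sec:main} only through \eqref{eq:mgf} and Theorem~\ref{thm:char}. The choice of a shortest vector involves no randomness at all. It may therefore be useful in other integer models, such as adjacency matrices of regular digraphs, although there the union bound would have to be carried out without independent rows.

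\subsection{The exponential rate}

Our constant $c$ is very small, and the argument as it stands does not recover the error term $(1/2+o(1))^n$ of \cite{JSS}.

\begin{ques}
Can a minimality argument give a short proof of the sharp exponential rate for $d=n/2$?
\end{ques}

\begin{thebibliography}{99}
\small

\bibitem{Edelman} A. Edelman, Eigenvalues and condition numbers of random matrices, \emph{SIAM J. Matrix Anal. Appl.} 9 (1988), 543--560.

\bibitem{Esseen} C.-G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 210--216.

\bibitem{FJLS} A. Ferber, V. Jain, K. Luh and W. Samotij, On the counting problem in inverse Littlewood--Offord theory, \emph{J. London Math. Soc.} 103 (2021), 1333--1362.

\bibitem{Gong} S. Gong, The Spielman--Teng bound with the optimal exponential rate, arXiv:2612.05941.

\bibitem{Halasz} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

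\bibitem{HC} H. He and G. Cheng, The smallest singular value of a random sign matrix: the Spielman--Teng conjecture, arXiv:2611.32090.

\bibitem{Jain} V. Jain, Approximate Spielman--Teng theorems for the least singular value of random combinatorial matrices, arXiv:1904.10592.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, Sharp invertibility of random Bernoulli matrices, arXiv:2010.06553.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KST} M. Kwan, B. Sudakov and T. Tran, Anticoncentration for subgraph statistics, arXiv:1807.05202.

\bibitem{LLY} D. Li, A. E. Litvak and T. Yu, An upper bound on the smallest singular value of dense random combinatorial matrices, arXiv:2604.12233.

\bibitem{LLTTY} A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef, Adjacency matrices of random digraphs: singularity and anti-concentration, \emph{J. Math. Anal. Appl.} 445 (2017), 1447--1491.

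\bibitem{LPRT} A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, Smallest singular value of random matrices and geometry of random polytopes, \emph{Adv. Math.} 195 (2005), 491--523.

\bibitem{Livshyts} G. V. Livshyts, The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding, arXiv:1811.07038.

\bibitem{Nguyen} H. H. Nguyen, On the singularity of random combinatorial matrices, \emph{SIAM J. Discrete Math.} 27 (2013), 447--458.

\bibitem{NV} H. H. Nguyen and V. Vu, Circular law for random discrete matrices of given row sum, arXiv:1203.5941.

\bibitem{Roos} B. Roos, New inequalities for permanents and hafnians and some generalizations, preprint, 2019.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{SYY} Y. Shi, K. Yu and T. Yu, The smallest singular value of products of random combinatorial and deterministic matrices, arXiv:2610.38588.

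\bibitem{TV} T. Tao and V. Vu, Inverse Littlewood--Offord theorems and the condition number of random discrete matrices, \emph{Ann. of Math.} 169 (2009), 595--632.

\bibitem{Tikhomirov} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} 191 (2020), 593--634.

\bibitem{Tran} T. Tran, The smallest singular value of random combinatorial matrices, arXiv:2007.06318.

\bibitem{Yu} K. Yu, The smallest singular value of signed random combinatorial matrices, arXiv:2604.11761.

\end{thebibliography}

\end{document}
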